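\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ift}{\int_{0}^{\infty}}
\newcommand{\wt}{\widetilde}
\newcommand{\cosa}{\cos\left(\tfrac12 t\log\alpha\right)}

\begin{document}

\title[M\"untz's formula and modular-type transformations]
{M\"untz's formula, Mellin convolutions and the modular-type
transformations of Dixit and Moll}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dixit and Moll extended formulas of Koshlyakov, Ferrar and Ramanujan to
identities for integrals containing two Riemann $\Xi$-functions. Each of the
divisor series in these identities, together with its correction terms, is shown
to be the convolution of two simpler functions. The verification consists of
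multiplying out a product. The identities then follow from Plancherel's theorem,
without contour integrals, residues or self-reciprocal functions.
\end{abstract}

\maketitle

\section{Introduction}

In 1915, S.~Ramanujan \cite{ram} evaluated several Fourier integrals containing
the function $\Xi(t)=\xi(\frac12+it)$, where
\[
\xi(w)=\tfrac12w(w-1)\eta(w),\qquad
\eta(w)=\pi^{-w/2}\Gamma\left(\tfrac w2\right)\zeta(w)=\eta(1-w).
\]
G.~H.~Hardy \cite{hardy} added one more in a note on that paper. In the form
given to it by N.~S.~Koshlyakov \cite{kosh}, it reads
\begin{equation}\label{hardy}
\sqrt\alpha\ift e^{-\pi\alpha^2x^2}\bigl(\psi(x+1)-\log x\bigr)\,dx
=2\ift\frac{\Xi(t/2)}{1+t^2}\,\frac{\cosa}{\cosh\frac12\pi t}\,dt,
\end{equation}
with $\alpha>0$ and $\psi=\Gamma'/\Gamma$. Since the cosine is even, the left
side takes the same value at $\alpha$ and at $1/\alpha$. Such a symmetry is
known as a \emph{modular-type transformation}.

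Koshlyakov found an analogue of \eqref{hardy} containing $\Xi^2(t/2)$. A.~Dixit
and V.~H.~Moll \cite{dm} introduced a complex parameter $z$ and obtained
identities containing
\begin{equation}\label{Q}
Q(t)=\frac{\Xi\left(\frac{t+iz}2\right)\Xi\left(\frac{t-iz}2\right)}
{\bigl(t^2+(z+1)^2\bigr)\bigl(t^2+(z-1)^2\bigr)},
\end{equation}
which is an even function of $t$. In their main theorem, the place of
$\psi(x+1)-\log x$ is taken by a function $\Lambda(x,z)$. It consists of a
divisor series and several further terms, which they obtain as residues.

The purpose of this paper is to give a short proof of that theorem and of its
two companions. The proof rests on the factorization
\begin{equation}\label{key}
\Lambda(x,z)=x^{z/2}\ift u^z\left(\frac1{e^u-1}-\frac1u\right)
\left(\log xu+2\gamma+\sum_{m=1}^\infty\frac{e^{-xu/m}-1}{m}\right)du,
\end{equation}
where $\gamma$ is Euler's constant. Multiplying out the brackets produces the
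definition of $\Lambda$, term by term. On the other hand, neither bracket
depends on $z$, and the Mellin transform of each is one gamma factor times one
zeta factor.

Section \ref{sec-example} sets up two classical tools and tries them on
\eqref{hardy}. The theorems are stated in Section \ref{sec-statements} and
proved in Section \ref{sec-proofs}. Section \ref{sec-omega} applies the method
to a series of Koshlyakov, and Section \ref{sec-related} compares it with
earlier work.

\section{A first example: Hardy's formula}\label{sec-example}

For a measurable function $f$ on $(0,\infty)$, write
\[
\wt f(w)=\ift x^{w-1}f(x)\,dx,\qquad f^\vee(x)=\frac1x f\left(\frac1x\right).
\]
The Mellin transform of $f^\vee$ is $\wt f(1-w)$. Let $\mathcal C$ be the class
of those $f$ for which $x^cf(x)$ is bounded for every $c\in(0,1)$. If
$f\in\mathcal C$, then $f^\vee\in\mathcal C$, and $\wt f(w)$ converges
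absolutely for $0<\re w<1$.

The first tool is M\"untz's formula \cite[\S2.11]{titch}. It is needed for
functions that decay only like $1/u$, so the proof is included.

\begin{lemma}\label{muntz}
Let $f\in C^1[0,\infty)$, with $f(u)=O(u^{-1})$ and $f'(u)=O(u^{-2})$ as
$u\to\infty$. Then
\[
Pf(x)=\lim_{N\to\infty}\left(\sum_{n=1}^Nf(nx)-\int_0^Nf(ux)\,du\right)
\]
exists and belongs to $\mathcal C$, and $\wt{Pf}(w)=\zeta(w)\wt f(w)$ for
$0<\re w<1$.
\end{lemma}

\begin{proof}
Let $\{y\}$ be the fractional part of $y$. Integration by parts gives
$\int_{n-1}^n\{u\}\,xf'(ux)\,du=f(nx)-\int_{n-1}^nf(ux)\,du$, and so
\[
Pf(x)=\ift\{v/x\}f'(v)\,dv .
\]
Since $\{y\}\le y^c$ for $0<c<1$, this lies in $\mathcal C$. Fubini's theorem
and the standard formula $\zeta(w)=-w\ift\{y\}y^{-w-1}dy$ for $0<\re w<1$
\cite[(2.1.5)]{titch} give
\[
\wt{Pf}(w)=-\frac{\zeta(w)}w\ift v^wf'(v)\,dv=\zeta(w)\wt f(w).\qedhere
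\]
\end{proof}

The second tool is Plancherel's theorem. From now on,
\[
s=\tfrac12(1+it),\qquad t\in\mathbb R .
\]
Call $\phi$ \emph{admissible} if $x^c\phi(x)$ is bounded for all $c$ near
$\frac12$. Then $e^{v/2}\phi(e^v)$ is bounded and decays exponentially as
$v\to\pm\infty$, and its Fourier transform is $\wt\phi$ on the line
$\re w=\frac12$. Hence, for admissible $\phi$ and $\chi$,
\[
\sqrt\alpha\ift\phi(\alpha x)\chi(x)\,dx
=\frac1{4\pi}\int_{-\infty}^\infty R(t)\alpha^{-it/2}\,dt,
\qquad R(t)=\wt\phi(s)\wt\chi(1-s).
\]
Both integrals converge absolutely, by the Cauchy--Schwarz inequality. When $R$
is even, the formula becomes
\begin{equation}\label{planch}
\sqrt\alpha\ift\phi(\alpha x)\chi(x)\,dx=\frac1{2\pi}\ift R(t)\cosa dt .
\end{equation}

As an illustration, let $f(u)=1/(1+u)$, so that $\wt f(w)=\pi/\sin\pi w$. Take
$\phi(x)=e^{-\pi x^2}$ and $\chi(x)=-(Pf)^\vee(x)=\psi(x+1)-\log x$. Then
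\[
R(t)=-\frac{\pi\eta(s)}{2\sin\pi s}
=\frac{4\pi\,\Xi(t/2)}{(1+t^2)\cosh\frac12\pi t},
\]
and \eqref{planch} is Hardy's formula \eqref{hardy}.

\section{The identities with a parameter. Statements}\label{sec-statements}

In the rest of the paper,
\[
-1<\re z<1,\qquad \alpha,\beta>0,\qquad\alpha\beta=1 .
\]
As usual, $\sigma_{-z}(n)=\sum_{j\mid n}j^{-z}$ and $K_\nu$ is the modified
Bessel function. A gamma function whose argument contains $\pm$ stands for the
product over both signs. At $z=0$, the functions defined below are understood as
limits, whose existence is part of the proof.

The following are Theorems 4.5, 4.9 and 4.6 of \cite{dm}. The first extends
Koshlyakov's formula.

\begin{theorem}[Dixit--Moll]\label{thm-main}
Let
\begin{multline*}
\Lambda(x,z)=x^{z/2}\Gamma(1+z)\biggl\{-\frac{x^{-z}}z\zeta(1-z)
+\bigl(2\gamma+\log x+\psi(1+z)\bigr)\zeta(1+z)\\
+\zeta'(1+z)+\sum_{n=1}^\infty\sigma_{-z}(n)
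\left(\frac{n^z}{(n+x)^{z+1}}-\frac1n\right)\biggr\}.
\end{multline*}
Then
\begin{multline*}
\sqrt\alpha\ift K_{z/2}(2\pi\alpha x)\Lambda(x,z)\,dx
=\sqrt\beta\ift K_{z/2}(2\pi\beta x)\Lambda(x,z)\,dx\\
=\frac{2^{z+2}}{\pi^2}\ift\Gamma\left(\frac{z+3\pm it}4\right)
\Gamma\left(\frac{z+1\pm it}4\right)Q(t)\cosa dt .
\end{multline*}
\end{theorem}

The second is modelled on a formula of W.~L.~Ferrar \cite{ferrar}.

\begin{theorem}[Dixit--Moll]\label{thm-ferrar}
Let
\begin{multline*}
\mathfrak F(x,z)=x^{z/2}\Gamma\left(\tfrac{1+z}2\right)
\biggl\{\left(3\gamma+2\log x+\psi\left(\tfrac{1+z}2\right)\right)\zeta(1+z)
+2\zeta'(1+z)\\
+2\sum_{n=1}^\infty\sigma_{-z}(n)
\left(\frac{n^z}{(n^2+x^2)^{(1+z)/2}}-\frac1n\right)\biggr\}
-\sqrt\pi\,\Gamma\left(\tfrac z2\right)\zeta(1-z)x^{-z/2}.
\end{multline*}
Then
\begin{multline*}
\sqrt\alpha\ift K_{z/2}(2\pi\alpha x)\mathfrak F(x,z)\,dx
=\sqrt\beta\ift K_{z/2}(2\pi\beta x)\mathfrak F(x,z)\,dx\\
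=\frac8\pi\ift\Gamma\left(\frac{z+1\pm it}4\right)Q(t)\cosa dt .
\end{multline*}
\end{theorem}

The third is modelled on one of Ramanujan's formulas in \cite{ram}.

\begin{theorem}[Dixit--Moll]\label{thm-phi}
Let $\mu(x,z)=(2\pi)^{-2-z}\Gamma(1+z)\zeta(1+z)x^{-1-z/2}$ and
\[
\Phi(x,z)=2\sum_{n=1}^\infty\sigma_{-z}(n)n^{z/2}K_z(4\pi\sqrt{nx})
-\mu(x,z)-\mu(x,-z).
\]
Then
\begin{multline*}
\alpha^{3/2}\ift xK_{z/2}(2\pi\alpha x)\Phi(x,z)\,dx
=\beta^{3/2}\ift xK_{z/2}(2\pi\beta x)\Phi(x,z)\,dx\\
=\frac2{\pi^4}\ift\Gamma\left(\frac{3+z\pm it}4\right)
\Gamma\left(\frac{3-z\pm it}4\right)Q(t)\cosa dt .
\end{multline*}
\end{theorem}

\begin{note}\label{family}
The first two theorems belong to one family. For real $k\ge1$, put $a=(1+z)/k$
and
\begin{multline}\label{Fk}
F_k(x,z)=k\Gamma(a)x^{z/2}\biggl\{
\left(\gamma+\log x+\frac{\gamma+\psi(a)}k\right)\zeta(1+z)+\zeta'(1+z)\\
+\sum_{n=1}^\infty\sigma_{-z}(n)\left(\frac{n^z}{(n^k+x^k)^a}-\frac1n\right)
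\biggr\}-\Gamma\left(\tfrac1k\right)\Gamma\left(\tfrac zk\right)\zeta(1-z)x^{-z/2}.
\end{multline}
Thus $F_1=\Lambda$ and $F_2=\mathfrak F$. It will be shown that
\begin{equation}\label{general}
\sqrt\alpha\ift K_{z/2}(2\pi\alpha x)F_k(x,z)\,dx
=\frac8\pi\ift\Gamma\left(\frac{z+1\pm it}{2k}\right)Q(t)\cosa dt .
\end{equation}
The right side is unchanged when $\alpha$ is replaced by $\beta$. So $k=2$ gives
Theorem \ref{thm-ferrar}. The case $k=1$ gives Theorem \ref{thm-main}, because
the duplication formula yields
\[
\Gamma\left(\frac{z+1\pm it}2\right)=\frac{2^{z-1}}\pi\,
\Gamma\left(\frac{z+1\pm it}4\right)\Gamma\left(\frac{z+3\pm it}4\right).
\]
\end{note}

\section{Proofs}\label{sec-proofs}

The function $K_{z/2}(2\pi x)$ decays exponentially at infinity and is
$O(x^{-|\re z|/2-\varepsilon})$ at $0$ for every $\varepsilon>0$. It is
therefore admissible, and so is $xK_{z/2}(2\pi x)$. For $\re w>\frac12|\re z|$,
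the Mellin transform of $K_{z/2}(2\pi x)$ is \cite[6.561.16]{gr}
\[
\kappa(w)=\tfrac14\pi^{-w}\,\Gamma\left(\tfrac w2\pm\tfrac z4\right).
\]
Since $(s+\frac z2)(s-\frac z2-1)=-\frac14\bigl(t^2+(z+1)^2\bigr)$, and likewise
with $-z$ for $z$, the definition of $\Xi$ gives
\begin{equation}\label{etaQ}
\kappa(s)\,\zeta\left(s+\tfrac z2\right)\zeta\left(s-\tfrac z2\right)
=\tfrac14\,\eta\left(s+\tfrac z2\right)\eta\left(s-\tfrac z2\right)=16\,Q(t).
\end{equation}

The convolution theorem is used in the following form.

\begin{lemma}\label{conv}
For $p,q\in\mathcal C$, the function
\[
(p\star q)(x)=x^{z/2}\ift u^zp(u)q(xu)\,du
\]
is holomorphic in $z$ for $|\re z|<1$ and admissible in $x$. Its Mellin
transform at $s$ is $\wt p(1-s+\frac z2)\,\wt q(s+\frac z2)$.
\end{lemma}

\begin{proof}
For fixed $x$, the product $p(u)q(xu)$ is $O(u^{-c})$ for every $c\in(0,2)$.
This gives convergence and holomorphy. If $r=\frac12\re z$ and $|r|<c<1-|r|$,
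then
\[
x^c|(p\star q)(x)|\le\sup_{y>0}\,y^{c+r}|q(y)|\cdot\ift u^{r-c}|p(u)|\,du<\infty ,
\]
so $p\star q$ is admissible. The substitution $y=xu$ splits its Mellin transform
into the stated product of absolutely convergent integrals.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm-main} and \ref{thm-ferrar}}]
By Note \ref{family}, it suffices to prove \eqref{general}.

\smallskip
\emph{The two factors.} Let $f(u)=ke^{-u^k}$, so that $\wt f(w)=\Gamma(w/k)$.
Lemma \ref{muntz} applies to $f$ and to $f^\vee$ (with $f^\vee(0)=0$). Hence
$A=Pf$ and $E=(P(f^\vee))^\vee$ lie in $\mathcal C$, and
\begin{equation}\label{AE}
\wt A(w)=\Gamma(w/k)\zeta(w),\qquad \wt E(w)=\Gamma(w/k)\zeta(1-w)
\qquad(0<\re w<1).
\end{equation}
Explicitly,
\[
A(u)=\theta(u)-\frac{\Gamma(1/k)}u,\qquad\text{where}\quad
\theta(u)=k\sum_{j=1}^\infty e^{-(ju)^k},
\]
and
\begin{align*}
E(y)&=\lim_{N\to\infty}\left(k\sum_{m=1}^N\frac{e^{-(y/m)^k}}m
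-\int_{(y/N)^k}^\infty\frac{e^{-v}}v\,dv\right)\\
&=k\log y+(k+1)\gamma+S(y),\qquad\text{where}\quad
S(y)=k\sum_{m=1}^\infty\frac{e^{-(y/m)^k}-1}m .
\end{align*}
The last step uses $\sum_{m\le N}1/m=\log N+\gamma+o(1)$ and
$\int_\varepsilon^\infty e^{-v}\,dv/v=-\log\varepsilon-\gamma+o(1)$.

\smallskip
\emph{The factorization $F_k=A\star E$.} For $k=1$ this is \eqref{key}. Suppose
first that $0<\re z<1$, write
\[
A(u)E(xu)=\theta(u)\bigl(k\log xu+(k+1)\gamma\bigr)+\theta(u)S(xu)
-\Gamma(1/k)\frac{E(xu)}u,
\]
and integrate the three terms against $u^z\,du$.

Euler's integral $k\ift u^ze^{-\lambda u^k}du=\Gamma(a)\lambda^{-a}$ gives
$\ift u^z\theta(u)\,du=\Gamma(a)\zeta(1+z)$. By this formula and its derivative
in $z$, the first term contributes
\[
k\Gamma(a)\left\{\left(\gamma+\log x+\frac{\gamma+\psi(a)}k\right)\zeta(1+z)
+\zeta'(1+z)\right\}.
\]
The second term is a double series over $j$ and $m$. Since $1-e^{-v}\le v$, the
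sum of the absolute values of its terms is at most
$k\zeta(k+1)(xu)^k\theta(u)$, so it may be integrated termwise and rearranged.
With $n=jm$, it contributes
\begin{multline*}
k\Gamma(a)\sum_{j,m\ge1}\frac1m
\left(\frac1{(j^k+(x/m)^k)^a}-\frac1{j^{1+z}}\right)\\
=k\Gamma(a)\sum_{n=1}^\infty\sigma_{-z}(n)
\left(\frac{n^z}{(n^k+x^k)^a}-\frac1n\right).
\end{multline*}
By \eqref{AE}, the third term contributes
\[
-\Gamma(1/k)\,x^{-z}\wt E(z)=-\Gamma(1/k)\Gamma(z/k)\zeta(1-z)\,x^{-z}.
\]
The sum of the three contributions, multiplied by $x^{z/2}$, is \eqref{Fk}.

For fixed $x$, the $n$th term of the series in \eqref{Fk} is
$O(|\sigma_{-z}(n)|\,n^{-2})$, locally uniformly in $z$. Also
$\sum\sigma_\delta(n)n^{-2}=\zeta(2)\zeta(2-\delta)$ is finite for $\delta<1$.
So $F_k$ is holomorphic for $|\re z|<1$, $z\ne0$. By Lemma \ref{conv} and the
identity theorem, $F_k=A\star E$ there, and the singularity at $z=0$ is
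removable.

\smallskip
\emph{Conclusion.} Take $\phi(x)=K_{z/2}(2\pi x)$ and $\chi=A\star E$. Lemma
\ref{conv}, \eqref{AE} and \eqref{etaQ} give
\[
R(t)=\kappa(s)\,\wt A\left(s+\tfrac z2\right)\wt E\left(1-s+\tfrac z2\right)
=16\,\Gamma\left(\frac{z+1\pm it}{2k}\right)Q(t).
\]
This is even in $t$, and \eqref{planch} is now \eqref{general}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-phi}}]
Let $b(u)=1/(e^{2\pi u}-1)$ and $B(u)=b(u)-1/(2\pi u)$. Then $B=Pf$ for
$f(u)=e^{-2\pi u}$. So $B\in\mathcal C$ and, by the duplication formula,
\begin{equation}\label{B}
\wt B(w)=(2\pi)^{-w}\Gamma(w)\zeta(w)
=\tfrac12\pi^{-(w+1)/2}\Gamma\left(\tfrac{w+1}2\right)\eta(w).
\end{equation}
This time the factorization is $\Phi=B^\vee\star B$. To check it for
$0<\re z<1$, integrate
\[
B(1/u)B(xu)=b(1/u)b(xu)-\frac{u\,b(xu)}{2\pi}-\frac{B(1/u)}{2\pi xu}
\]
against $x^{z/2}u^{z-1}du$. The second term gives $-\mu(x,z)$. The third gives
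$-x^{z/2-1}\wt B(1-z)/(2\pi)=-\mu(x,-z)$. The first is
$\sum_{j,m\ge1}e^{-2\pi(jxu+m/u)}$, and \cite[3.471.9]{gr}
\begin{equation}\label{Kint}
x^{z/2}\ift u^{z-1}e^{-\lambda(jxu+m/u)}\,du
=2\left(\frac mj\right)^{z/2}K_z\bigl(2\lambda\sqrt{jmx}\bigr)
\qquad(\re\lambda>0).
\end{equation}
Since $(m/j)^{z/2}=j^{-z}n^{z/2}$ for $n=jm$, it gives the series in $\Phi$. That
series converges absolutely and locally uniformly for all $z$. The factorization
therefore extends to $|\re z|<1$ as before.

By Lemma \ref{conv}, \eqref{B} and \eqref{etaQ},
\[
\wt\Phi(s)=\wt B\left(s-\tfrac z2\right)\wt B\left(s+\tfrac z2\right)
=64\,\kappa(1+s)Q(t).
\]
With $\phi(x)=xK_{z/2}(2\pi x)$ and $\chi=\Phi$, it follows that
\[
R(t)=64\,\kappa(1+s)\kappa(2-s)Q(t)
=\frac4{\pi^3}\Gamma\left(\frac{3+z\pm it}4\right)
\Gamma\left(\frac{3-z\pm it}4\right)Q(t).
\]
Now apply \eqref{planch} at $\alpha$ and at $\beta$.
\end{proof}

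\section{An application to a series of Koshlyakov}\label{sec-omega}

Let $\omega$ run over the two values $e^{\pi i/4}$ and $e^{-\pi i/4}$, with
principal powers. The function
\[
\Omega(x,z)=2\sum_{n=1}^\infty\sigma_{-z}(n)n^{z/2}
\sum_\omega\omega^zK_z(4\pi\omega\sqrt{nx})
\]
was introduced in \cite{dm}, and its case $z=0$ is due to Koshlyakov. Rotating
the last factorization proves Theorem 6.3 of \cite{dm} as well.

\begin{theorem}[Dixit--Moll]
Let $\chi(x)=\Omega(x,z)-\zeta(z)x^{z/2-1}/(2\pi)$. Then
\begin{multline*}
\alpha^{(z+1)/2}\ift e^{-2\pi\alpha x}x^{z/2}\chi(x)\,dx
=\beta^{(z+1)/2}\ift e^{-2\pi\beta x}x^{z/2}\chi(x)\,dx\\
=\frac8{\pi^{(z+5)/2}}\ift\Gamma\left(\frac{z+3\pm it}4\right)Q(t)\cosa dt .
\end{multline*}
\end{theorem}

\begin{proof}
Lemma \ref{muntz}, applied to $e^{-2\pi\omega u}$, shows that
$B_\omega(u)=B(\omega u)$ lies in $\mathcal C$ and has Mellin transform
$\omega^{-w}\wt B(w)$. The expansion of $B^\vee\star B$, with $2\pi\omega$ in
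place of $2\pi$, gives
\begin{multline*}
(B_\omega^\vee\star B_\omega)(x)
=2\sum_{n=1}^\infty\sigma_{-z}(n)n^{z/2}K_z(4\pi\omega\sqrt{nx})\\
-\omega^{-2-z}\mu(x,z)-\omega^{z-2}\mu(x,-z).
\end{multline*}
Multiply by $\omega^z$ and sum over $\omega$. The terms with $\mu(x,z)$ cancel.
The functional equation of $\zeta$ may be written as
$\sum_\omega\omega^{-2w}(2\pi)^{-w}\Gamma(w)\zeta(w)=\zeta(1-w)$. At $w=1-z$ it
shows that
\[
\sum_\omega\omega^z\,B_\omega^\vee\star B_\omega=\chi ,
\]
first for $z\neq0$ and then by continuity. So $\chi$ is admissible. At
$w=s-\frac z2$, together with Lemma \ref{conv}, it gives
$\wt\chi(s)=\zeta(1-s+\frac z2)\wt B(s+\frac z2)$. For
$\phi(x)=x^{z/2}e^{-2\pi x}$, formulas \eqref{B} and \eqref{etaQ} then yield
\[
R(t)=\wt B\left(s+\tfrac z2\right)\wt B\left(1-s+\tfrac z2\right)
=\frac{16}{\pi^{(z+3)/2}}\,\Gamma\left(\frac{z+3\pm it}4\right)Q(t),
\]
and \eqref{planch} applies.
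\end{proof}

\section{Related work of Dixit and Moll, and of others}\label{sec-related}

Two arguments for Theorem \ref{thm-main} appear in \cite{dm}. The first gives
the equality of the two Bessel integrals. It uses Koshlyakov's self-reciprocity
formula for $K_\nu$, the Mellin transform of a kernel made of $J_z$, $Y_z$ and
$K_z$, and three applications of the residue theorem. The second gives the whole
theorem. It moves a contour across a simple and a double pole, expands a
Dirichlet series, moves the contour back in each term, and finally rewrites the
residues as Bessel integrals. Theorem \ref{thm-phi} has a separate contour
argument there, and the proof of Theorem \ref{thm-ferrar} is outlined. Later
work on integrals containing \eqref{Q}, such as \cite{drrz}, also proceeds by
reciprocal functions and contour shifts.

In the proof above, the terms that came from residues are the cross terms of a
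product. No contour is moved, so neither Stirling's formula nor a bound for
$\zeta$ is required. The self-reciprocity theorems of \cite{dm} are not used.
They are not reproved here, nor are the two identities of that paper containing
$J_\nu$ (Theorems 4.8 and 6.4).

The tools themselves are old. The Mellin transforms of $\Lambda$,
$\mathfrak F$, $\Phi$ and $\Omega$ appear in \cite{dm} as inversion integrals,
and Parseval's formula is used there too. The expression of $Pf$ through the
fractional part is standard; see \cite[\S2.11]{titch} and \cite{baez}. The
derivation of \eqref{hardy} from the Mellin transform of $\psi(x+1)-\log x$ is
also known; compare \cite{pat}. For $k=1$, the series $S$ goes back to Hardy and
Littlewood \cite{hl}.

The closest precedent for the factorizations is due to Ramanujan. In \cite{ram}
he expressed an integral containing two $\Xi$-functions through what is here
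$B\star B$, and Darses and Hillion \cite{dh} give a proof of the case $z=0$ by
Plancherel's theorem. The integral of $b(1/u)b(xu)$ in the case $z=0$ is
recorded in \cite[p.~254]{lost} and quoted in \cite{dm}. In a similar spirit,
Yakubovich \cite{yak} identified the Vorono\"{\i} operator with the square of
$P$, by means of a residue computation. What is added here is the factorization
$F_k=A\star E$, and the use of such factorizations, checked by direct expansion,
in place of contour integration.

\begin{thebibliography}{99}

\bibitem{baez}
L.~B\'aez-Duarte, \emph{A general strong Nyman--Beurling criterion for the
Riemann hypothesis}, Publ. Inst. Math. (Beograd) \textbf{78(92)} (2005),
117--125.

\bibitem{dh}
S.~Darses and E.~Hillion, \emph{Polynomial moments with a weighted zeta square
measure on the critical line}, arXiv:2209.10990.

\bibitem{dm}
A.~Dixit and V.~H.~Moll, \emph{Self-reciprocal functions, powers of the Riemann
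zeta function and modular-type transformations}, J. Number Theory \textbf{147}
(2015), 211--249. Theorem numbers refer to arXiv:1312.1232.

\bibitem{drrz}
A.~Dixit, N.~Robles, A.~Roy and A.~Zaharescu, \emph{Koshliakov kernel and
identities involving the Riemann zeta function}, arXiv:1505.01552.

\bibitem{ferrar}
W.~L.~Ferrar, \emph{Some solutions of the equation $F(t)=F(t^{-1})$}, J. London
Math. Soc. \textbf{11} (1936), 99--103.

\bibitem{gr}
I.~S.~Gradshteyn and I.~M.~Ryzhik, \emph{Table of Integrals, Series, and
Products}, 7th ed., Academic Press, 2007.

\bibitem{hardy}
G.~H.~Hardy, \emph{Note by Mr.~G.~H.~Hardy on the preceding paper}, Quart. J.
Math. \textbf{46} (1915), 260--261.

\bibitem{hl}
G.~H.~Hardy and J.~E.~Littlewood, \emph{Notes on the theory of series (XX): On
Lambert series}, Proc. London Math. Soc. (2) \textbf{41} (1936), 257--270.

\bibitem{kosh}
N.~S.~Koshlyakov, \emph{On a transformation of definite integrals and its
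application to the theory of Riemann's function $\zeta(s)$}, C. R. (Doklady)
Acad. Sci. URSS \textbf{15} (1937), 3--8.

\bibitem{pat}
A.~E.~Patkowski, \emph{On some Mellin transforms for the Riemann zeta function
in the critical strip}, arXiv:1705.02256.

\bibitem{ram}
S.~Ramanujan, \emph{New expressions for Riemann's functions $\xi(s)$ and
$\Xi(t)$}, Quart. J. Math. \textbf{46} (1915), 253--260.

\bibitem{lost}
S.~Ramanujan, \emph{The Lost Notebook and Other Unpublished Papers}, Narosa,
New Delhi, 1988.

\bibitem{titch}
E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed.,
Oxford University Press, 1986.

\bibitem{yak}
S.~Yakubovich, \emph{New summation and transformation formulas of the Poisson,
M\"untz, M\"obius and Voronoi type}, arXiv:1410.7934.

\end{thebibliography}

\end{document}
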